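\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ql}{\underline Q}
\newcommand{\Qu}{\overline Q}
\newcommand{\ug}{\overline\vartheta(n;R)}
\newcommand{\lgm}{\underline\vartheta(n;R)}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ind}[1]{\mathbb I\{#1\}}

\title{No Strong Converse Against a Jammer: Saddle Points of Entanglement
Transmission over Arbitrarily Varying Quantum Channels}
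\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We treat entanglement transmission over an arbitrarily varying quantum channel
(AVQC) as a zero-sum game between an encoder-decoder team and a jammer. For a
classical arbitrarily varying channel with shared randomness, the capacity is
that of the worst channel in the convex hull, and the optimal error jumps from
zero to one at this rate. The strong converse for memoryless quantum channels
was proved in 2026, which leaves the question of whether the same picture holds
for AVQCs. We show that it does not. For all $k$ and $\delta>0$ there is a
two-state AVQC with quantum capacity at most $\delta$, although every channel in
its convex hull has quantum capacity at least $k$. At all rates between
$\delta$ and $k$ its optimal error tends to exactly $1/2$, with or without
shared randomness. More generally, every rational number in $(0,1)$ is the
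limiting saddle-point value of some AVQC on an interval of rates. For every
finite AVQC we also identify the rate at which the error with shared randomness
starts tending to one: it is the smallest quantum capacity in the convex hull.
Our codes use the minimax mixture of codebooks that Jose and Kulkarni introduced
for classical compound channels. The matching converse combines a no-cloning
estimate with a partial transposition estimate.
\end{abstract}

\section{Introduction}
A jammer may have to commit to one channel for the whole transmission, or it may
be free to change the channel at every use. Against the first kind, the optimal
error can settle strictly between zero and one over a range of rates. Jose and
Kulkarni~\cite{JK} identified these plateaus as values of a finite game, in
which the encoder randomizes over codebooks and the jammer randomizes over
states. Against the second kind, classical channels with shared randomness show
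no plateaus. Mixing states only makes the channel worse, one memoryless channel
in the convex hull is hardest for the team, and its strong converse
applies~\cite{BBT}. This paper asks whether that remains true when the
information to be sent is quantum.

Let $\{\cN_\theta\}_{\theta\in\Theta}$ be quantum channels indexed by
$\Theta=\{1,\dots,m\}$. The team chooses a code $\cC$ that sends half of a
maximally entangled state of dimension $\lceil 2^{nR}\rceil$ in $n$ channel
uses. The jammer chooses a distribution $\nu$ on state sequences
$\theta^n\in\Theta^n$. The team pays the error $e(\cC,\theta^n)$, which is one
minus the entanglement fidelity. The \emph{upper value} and \emph{lower value}
of this game are
\begin{equation}\label{eq:values}
\ug=\min_{\cC}\max_{\nu}\mathbb E_\nu\, e(\cC,\theta^n),\qquad
\lgm=\max_{\nu}\min_{\cC}\mathbb E_\nu\, e(\cC,\theta^n),
\end{equation}
and $\ug\ge\lgm$. The upper value is the best worst-case error of an unassisted
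code. The lower value is the best worst-case error when the team shares
randomness that is hidden from the jammer.

Two rates stand out. Write $\cN_q=\sum_\theta q(\theta)\cN_\theta$ and let $I_c$
denote coherent information. Define
\begin{equation}\label{eq:thresholds}
\Ql=\sup_{l}\frac1l\max_\rho\min_q I_c(\rho,\cN_q^{\otimes l}),\qquad
\Qu=\inf_q\,\sup_{l}\frac1l\max_\rho I_c(\rho,\cN_q^{\otimes l}).
\end{equation}
Ahlswede, Bjelakovi\'c, Boche and N\"otzel~\cite{ABBN} proved that $\Ql$ is the
quantum capacity of the AVQC with shared randomness. The rate $\Qu$ is the
smallest quantum capacity in the convex hull. The authors of~\cite{ABBN} point
out that the classical minimax argument, which reduces the converse to a single
channel, is not available here. Our first question is whether $\Ql=\Qu$
nevertheless. Our second is whether the strong converse holds, that is, whether
the error tends to one at every rate above $\Ql$.

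We show that these two questions are equivalent and that the answer is no. Take
any family $\Upsilon$ of nonempty subsets of $\Theta$ with union $\Theta$, and
put
\begin{equation}\label{eq:U}
U(\Upsilon)=\max_{\mu\in\cP(\Theta)}\min_{v\in\Upsilon}\bigl(1-\mu(v)\bigr).
\end{equation}
This is the form that the limiting value takes in~\cite{JK}, where $\Upsilon$
lists the sets of states that one codebook can serve. Our main result,
Theorem~\ref{thm:main}, gives for each $\Upsilon$ an AVQC such that
\[
\lim_{n\to\infty}\ug=\lim_{n\to\infty}\lgm=U(\Upsilon)
\]
on an interval of rates. For example, given an integer $k\ge1$ and
$\delta\in(0,1)$, there is an AVQC with two states for which the common limit is
\[
\vartheta(R)=\begin{cases}
1/2&\text{if }\delta<R<k,\\
1&\text{if }R>k+\delta.
\end{cases}
\]
For this channel $\Ql\le\delta$ and $\Qu\ge k$. When $\Upsilon$ consists of all
$r$-element sets, the plateau is at $1-r/m$. So there is no fixed error level,
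however small, up to which the capacity of every AVQC stays constant. For an
arbitrary finite AVQC, Theorem~\ref{thm:general} shows that the lower value
stays away from both zero and one whenever $\Ql<R<\Qu$.

The idea is to make it unprofitable for the jammer to vary the channel. In our
construction each state carries some qubits in a locked form, and other states
carry the keys. A jammer that mixes states hands both to the receiver. Its best
play is therefore to draw one state and keep it, and the game collapses to the
finite game of~\cite{JK}. The team replies as in~\cite{JK}: the encoder draws a
set $v$ from the minimax distribution, uses a code built for $v$, and reports
its choice in a short header. The main work is the converse. One state may carry
a very large noiseless lane, and we must show that this cannot be combined with
the locked qubits to serve two states at once.

\subsection{Related Work}
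The game formulation, the expression~\eqref{eq:U} and the split coding scheme
are taken from~\cite{JK}. The dependence of compound capacity on the error level
was studied earlier by Ahlswede and Wolfowitz~\cite{AW}. Our coding argument
also uses Ahlswede's elimination and robustification techniques~\cite{A78,A86},
in the quantum form of~\cite{ABBN}.

With shared randomness, strong converses are known for arbitrarily varying
classical-quantum channels~\cite{BBJN} and for entanglement-assisted
communication over AVQCs~\cite{BJK}. In both cases capacity is that of the worst
memoryless channel. Boche and N\"otzel~\cite{BN} considered quantum capacities
of AVQCs at nonzero error. For memoryless channels, the strong converse for
quantum capacity was proved for degradable and antidegradable channels by Kondra
et al.~\cite{Kondra}, following the partial result of Morgan and
Winter~\cite{MW}. It was then proved for all finite-dimensional channels by
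Cheng and Tomamichel~\cite{CT} and by Beigi and Tomamichel~\cite{BT}. We know of
no earlier AVQC with $\Ql<\Qu$. Since AVQCs are special cases of channels with a
quantum jammer~\cite{BDNW}, our examples apply to that model too.

The lock is the channel of the swap private state of Horodecki et
al.~\cite{HHHO}. Opening such a lock through a second channel is the mechanism
behind the superactivation and nonconvexity results of Smith and Yard~\cite{SY}
and the constructions of Cubitt et al.~\cite{Cubitt}. Those works bound the
capacity of one channel at a time, whereas we need a joint bound for several
channels that each have large capacity. Lemma~\ref{lem:decay} refines the
transposition bound of Holevo and Werner~\cite{HW}, and Lemma~\ref{lem:mono} is
a standard form of no-cloning.

\subsection{Organization}
Section~\ref{sec:background} completes the formulation, states the results we
cite, and defines our channels. Section~\ref{sec:lower} derives the finite
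blocklength lower bounds. Section~\ref{sec:extreme} covers the rates below $\Ql$
and above $\Qu$. Section~\ref{sec:middle} treats the rates in between and proves
the main results. Section~\ref{sec:conclusion} lists what remains open.

\subsection{Notation}
Hilbert spaces have finite dimension, logarithms are to base two, and
$\|\cdot\|$ is the operator norm. We write $\cP(\cdot)$ for the set of
probability distributions and $\ind{\cdot}$ for an indicator. The adjoint of a
map $\cN$ is $\cN^*$, and $T_S$ is transposition on the system $S$. Identity
factors are omitted. For a bipartite state, $I(S\rangle S')=H(S')-H(SS')$. The
quantity $I_c(\rho,\cN)$ is $I(S\rangle S')$ when $S$ purifies $\rho$ and $S'$
is the output of $\cN$. For bit strings, $|u|$ is the Hamming weight and
$\oplus$ is addition modulo two.

\section{Background and Problem Formulation}\label{sec:background}
\subsection{Entanglement transmission as a game}
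Fix $R>0$ and $D=\lceil2^{nR}\rceil$. Let $\Phi$ be the maximally entangled
state of a message system $M$ and a reference $M'$, both of dimension $D$. A
code $\cC=(\cE,\cD)$ consists of a channel $\cE$ from $M$ to the $n$ inputs and
a channel $\cD$ from the $n$ outputs to $M$. Its error is
\[
e(\cC,\theta^n)=1-\tr\bigl[\Phi\,(\cD\circ(\cN_{\theta_1}\otimes\cdots\otimes
\cN_{\theta_n})\circ\cE)(\Phi)\bigr].
\]
The error vectors $(e(\cC,\theta^n))_{\theta^n}$ form a compact subset of a
Euclidean space. The minimax theorem, applied to its convex hull, shows that
$\lgm$ is the least worst-case error of a \emph{random code}, meaning a
distribution on codes whose outcome both terminals know. It also shows that a
finitely supported distribution attains this error.

For $\epsilon\in[0,1)$, the $\epsilon$-capacities without and with shared
randomness are
\[
Q_\epsilon=\sup\{R:\limsup_n\ug\le\epsilon\},\qquad
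Q^{\rm r}_\epsilon=\sup\{R:\limsup_n\lgm\le\epsilon\},
\]
with $\sup\emptyset=0$. The \emph{strong converse} holds if
$Q^{\rm r}_\epsilon=\Ql$ for all $\epsilon\in[0,1)$. To send a header we use the
following condition.
\begin{itemize}
\item[(H)] Classical messages can be sent at a positive rate without shared
randomness, with average error tending to zero uniformly in $\theta^n$.
\end{itemize}
Our examples satisfy (H), and statements about $\lgm$ never need it.

\subsection{Background on compound and memoryless channels}
For a nonempty closed set $V\subseteq\cP(\Theta)$, let
\[
Q(V)=\sup_l\frac1l\max_\rho\min_{q\in V}I_c(\rho,\cN_q^{\otimes l}).
\]
Thus $\Ql=Q(\cP(\Theta))$ and $\Qu=\inf_qQ(\{q\})$, and $Q(\{q\})$ is the
quantum capacity of $\cN_q$. We use two coding results.

\begin{fact}[\cite{BBN}; used in this form in~\cite{ABBN}]\label{fact:compound}
If $0<R<Q(V)$, there is $c>0$ such that, for all large $n$, some code of
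dimension at least $2^{nR}$ has error at most $2^{-cn}$ on $\cN_q^{\otimes n}$
for every $q\in V$.
\end{fact}

\begin{fact}[\cite{CT}, {\cite[Thm.~1]{BT}}]\label{fact:sc}
If $R$ exceeds the quantum capacity of a channel $\cN$, the largest entanglement
fidelity of a code of dimension at least $2^{nR}$ on $\cN^{\otimes n}$ tends to
zero exponentially in $n$.
\end{fact}

The dimension $D'$ in Fact~\ref{fact:compound} can be lowered to any $D\le D'$
at the price of doubling the error. To see this, note that a channel with Kraus
operators $K_a$ has entanglement infidelity
$\sum_a\min_{z\in\mathbb C}\tr[\rho(K_a-z)^\dagger(K_a-z)]$ on the input $\rho$.
So restricting to a subspace of dimension $D\lfloor D'/D\rfloor\ge D'/2$ at most
doubles the error. One then feeds a maximally mixed state into the unwanted
tensor factor and discards that factor after decoding.

\subsection{A family of jammed channels}\label{sec:family}
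A \emph{lock} is a qubit together with a $d$-dimensional \emph{shield}. For
$a,b\in\{0,1\}$ and an operator $Z$ on the shield, define
\begin{equation}\label{eq:G}
\cG_d(\ket a\bra b\otimes Z)=\ket a\bra b\otimes
\begin{cases}(\tr Z)I/d&\text{if }a=b,\\ Z^T/d&\text{if }a\ne b.\end{cases}
\end{equation}
This map preserves the trace and equals its own adjoint. Its Choi state is
\begin{equation}\label{eq:choi}
\frac1{2d^2}\sum_{a,b}\ket{aa}\bra{bb}\otimes F^{a+b}
=C\Bigl(\Phi_2\otimes\frac{I}{d^2}\Bigr)C^\dagger .
\end{equation}
Here $\Phi_2$ is a Bell pair, $F$ swaps the output shield with its reference,
and $C$ applies $F$ controlled on the output qubit. Hence $\cG_d$ is a channel.
Moreover, a receiver that also holds the reference of the shield can undo $C$
and obtain a Bell pair.

Fix integers $m\ge2$ and $k\ge1$, a number $\delta\in(0,1)$, and a family
$\Upsilon$ of nonempty subsets of $\Theta$ with union $\Theta$. Put $L=4k$. The
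input of one channel use has four parts.
\begin{enumerate}
\item A \emph{mode} register with a basis indexed by $\Upsilon$.
\item A \emph{data lane} $X$ of $k$ qubits.
\item For each pair $j<l$ in $\Theta$, a group of $L$ locks with shields of
dimension $d_j$. We say that these locks are \emph{owned} by $j$ and
\emph{keyed} by $l$.
\item For each $l\in\Theta$, a \emph{key lane} $Y_l$. It has one tensor factor,
or \emph{slot}, for each lock keyed by $l$, of the same dimension as the shield
of that lock. In particular $Y_1$ is trivial.
\end{enumerate}
The channel $\cN_j$ first measures the mode, with outcome $v$, and gives the
classical labels $j$ and $v$ to the receiver. It delivers $Y_j$ noiselessly, and
it delivers $X$ noiselessly if $j\in v$. It applies $\cG_{d_j}$ to every lock
owned by $j$. Of every other lock it delivers only the qubit, completely
dephased in the standard basis. Everything else is discarded. The output space
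is the direct sum over the labels.

The shield dimensions are chosen in the order $d_1,d_2,\dots,d_m$. Once the
earlier ones are fixed, so is $Y_j$. We then set
\begin{equation}\label{eq:params}
k_j=k+\log\dim Y_j,\qquad t_j=\frac{\delta}{4k_j},\qquad
\text{and take $d_j$ so large that}\quad
mL\log\bigl(1+d_j^{-t_j}\bigr)\le\frac\delta4 .
\end{equation}
We call this AVQC $\mathfrak N(\Upsilon,k,\delta)$. Every state delivers the
standard basis value of each lock qubit without error, so (H) holds.

\section{Finite Blocklength Lower Bounds}\label{sec:lower}
We begin with a Fano-type bound that is valid for every AVQC.

\begin{theorem}\label{thm:fano}
For every finite AVQC and all $n$ and $R>0$,
\[
\lgm\ge\frac12\Bigl(1-\frac{\Ql+1/n}{R}\Bigr).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:fano}.
\end{proof}

This bound is too weak to locate a plateau. The rest of the section develops a
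sharper one for $\mathfrak N(\Upsilon,k,\delta)$. Fix a code. When the jammer
plays the constant sequence $(j,\dots,j)$, the fidelity is $\tr[\cE(\Phi)P_j]$,
where
\[
P_j=\bigl((\cN_j^{\otimes n})^*\circ\cD^*\bigr)(\Phi),\qquad 0\le P_j\le I .
\]
Each $P_j$ is block diagonal in the sequence of modes. Fix a mode sequence
$(v_1,\dots,v_n)$, and from now on let $P_j$ denote the corresponding block. Let
$n_{ij}$ be the number of positions $s$ with $\{i,j\}\subseteq v_s$. These are
the positions whose data lane is delivered in both states $i$ and $j$.

Let $u,w$ range over the standard basis of all lock qubits in the $n$ uses, and
write $P_j^{uw}=\bra uP_j\ket w$. We estimate these operators in two ways. The
first estimate controls the diagonal blocks.

\begin{lemma}\label{lem:mono}
For $i\ne j$ and every $u$,
\[
\bigl\|(P_i^{uu})^{1/2}(P_j^{uu})^{1/2}\bigr\|\le 2^{kn_{ij}}/D .
\]
\end{lemma}
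\begin{proof}
See Appendix~\ref{app:mono}.
\end{proof}

The second estimate says that the lanes delivered in state $j$ are too small to
open many of the locks that $j$ owns.

\begin{lemma}\label{lem:decay}
We have $P_j^{uw}=0$ unless $u\oplus w$ is supported on locks owned by $j$. In
that case
\[
\|P_j^{uw}\|\le 2^{nk_j}\,d_j^{-|u\oplus w|}/D .
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:decay}.
\end{proof}

Interpolating between the two shows that the success events of different states
are almost orthogonal, unless those states share enough data lanes.

\begin{theorem}\label{thm:orth}
For every code, every mode sequence and all $i\ne j$,
\[
\|P_iP_j\|\le\frac{2^{kn_{ij}+n\delta}}{D},\qquad
\|P_1\|\le\frac{2^{n(k+\delta)}}{D}.
\]
\end{theorem}
\begin{proof}
Put $x=\|P_i^{uu'}P_j^{u'w}\|$. If $A^\dagger A=P$ and $B^\dagger B=P'$, the
polar decomposition gives
\begin{equation}\label{eq:polar}
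\|AB^\dagger\|=\|P^{1/2}P'^{1/2}\|.
\end{equation}
Since $P_i$ and $P_j$ are contractions, \eqref{eq:polar} and
Lemma~\ref{lem:mono} give
\[
x\le\bigl\|P_i^{1/2}\ket{u'}\bra{u'}P_j^{1/2}\bigr\|
=\bigl\|(P_i^{u'u'})^{1/2}(P_j^{u'u'})^{1/2}\bigr\|\le 2^{kn_{ij}}/D .
\]
We also have $x\le\|P_i^{uu'}\|$ and $x\le\|P_j^{u'w}\|$, and
Lemma~\ref{lem:decay} bounds both. Take the geometric mean of the three bounds
with weights $1-t_i-t_j$, $t_i$ and $t_j$. These weights are positive because
$t_i,t_j\le1/4$. Using $k_it_i=k_jt_j=\delta/4$, we get
\[
x\le\frac{2^{kn_{ij}+n\delta/2}}{D}\,a_i(u\oplus u')\,a_j(u'\oplus w).
\]
Here $a_j(y)=d_j^{-t_j|y|}$ if $y$ is supported on locks owned by $j$, and
$a_j(y)=0$ otherwise. State $j$ owns at most $nmL$ locks in $n$ uses, so
\eqref{eq:params} yields
\[
\sum_ya_j(y)\le\bigl(1+d_j^{-t_j}\bigr)^{nmL}\le2^{n\delta/4}.
\]
Now $(P_iP_j)^{uw}=\sum_{u'}P_i^{uu'}P_j^{u'w}$. Therefore every row sum and
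every column sum of the matrix of norms $\|(P_iP_j)^{uw}\|$ is at most
$2^{kn_{ij}+n\delta}/D$. The first claim follows from Schur's test.

For the second, recall that $k_1=k$. By Lemma~\ref{lem:decay}, the row and
column sums of $\|P_1^{uw}\|$ are at most
$2^{nk}(1+1/d_1)^{nmL}/D\le2^{n(k+\delta)}/D$. Schur's test applies again.
\end{proof}

\section{The Values of the Game when $R<\Ql$ and $R>\Qu$}\label{sec:extreme}
Outside the interval $[\Ql,\Qu]$, the limits follow from known results.

\begin{theorem}\label{thm:extreme}
Consider any finite AVQC. If $R<\Ql$ then $\lgm\to0$, and under {\rm(H)} also
$\ug\to0$. If $R>\Qu$ then both values tend to one exponentially fast.
\end{theorem}
\begin{proof}
The first statement is the coding theorem of~\cite{ABBN}. It is also the case
$J=1$ of Theorem~\ref{thm:split} below. For the second, choose $q$ with
$Q(\{q\})<R$ and let the jammer draw its states independently from $q$. The team
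then faces $\cN_q^{\otimes n}$, and Fact~\ref{fact:sc} applies.
\end{proof}

\begin{remark}
Suppose that every $\cN_q$ is degradable. Then
$Q(\{q\})=\max_\rho I_c(\rho,\cN_q)$ by~\cite{DS}. The function
$I_c(\rho,\cN_q)$ is concave in $\rho$~\cite{YHD} and convex in $q$. The minimax
theorem gives $\Ql=\Qu$, so such AVQCs obey the strong converse.
\end{remark}

\section{The Values of the Game for $\Ql<R<\Qu$}\label{sec:middle}
We first turn Theorem~\ref{thm:orth} into a strategy for the jammer. We then
give a coding scheme for general AVQCs and show that the two meet on
$\mathfrak N(\Upsilon,k,\delta)$. Throughout, let
\[
R_0=\begin{cases}
\delta&\text{if every member of $\Upsilon$ is a singleton},\\
(1-1/m)k+\delta&\text{otherwise}.
\end{cases}
\]

\subsection{A Lower Bound on the Max-min Value}
\begin{theorem}\label{thm:converse}
For $\mathfrak N(\Upsilon,k,\delta)$ and all $n$ and $R>0$,
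\[
\lgm\ge U(\Upsilon)-m\,2^{-n(R-R_0)},\qquad \lgm\ge1-2^{-n(R-k-\delta)} .
\]
\end{theorem}
\begin{proof}
For the second bound, the jammer plays $(1,\dots,1)$ and we apply
Theorem~\ref{thm:orth}.

For the first, let $\mu$ attain the maximum in~\eqref{eq:U} and put
$\mu^*=\max_{v\in\Upsilon}\mu(v)=1-U(\Upsilon)$. Since $\Upsilon$ covers
$\Theta$, we have $\mu^*\ge1/m$. The jammer draws $j$ from $\mu$ and plays
$(j,\dots,j)$. The fidelity of any code is then at most the largest norm, over
mode sequences, of $\Sigma=\sum_j\mu(j)P_j$. Fix a mode sequence and put
$\eta=2^{-n(R-R_0)}$.

We claim that $\Theta$ splits into classes, each contained in a member of
$\Upsilon$, such that $\|P_iP_j\|\le\eta$ whenever $i$ and $j$ lie in different
classes. If $\Upsilon$ consists of singletons, then $n_{ij}=0$ for $i\ne j$, and
by Theorem~\ref{thm:orth} the singletons will do. Otherwise let
\[
W=\{j:\ j\in v_s\text{ for more than }(1-1/m)n\text{ positions }s\}.
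\]
Each $j\in W$ is missing from fewer than $n/m$ of the sets $v_s$, so
$W\subseteq v_s$ for some $s$. Take as classes $W$ and the singletons outside
$W$. Of two states in different classes, at least one lies outside $W$. Hence
$n_{ij}\le(1-1/m)n$, and Theorem~\ref{thm:orth} proves the claim.

Let $\Sigma_c$ be the part of the sum $\Sigma$ that comes from class $c$. Then
$0\le\Sigma_c\le\mu^*I$, so $\Sigma_c^2\le\mu^*\Sigma_c$. The cross terms in
$\Sigma^2$ have total norm at most $\eta\sum_{i,j}\mu(i)\mu(j)=\eta$. Thus
\[
\Sigma^2\le\mu^*\Sigma+\eta I .
\]
The largest eigenvalue $\lambda$ of $\Sigma$ therefore satisfies
$\lambda(\lambda-\mu^*)\le\eta$. This gives
$\lambda\le\mu^*+\eta/\mu^*\le\mu^*+m\eta$.
\end{proof}

\subsection{An Achievability Bound on the Min-max Value}
The next theorem carries the split scheme of~\cite{JK} over to AVQCs. Sets of
states are replaced by sets of types of the jamming sequence.

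\begin{theorem}\label{thm:split}
Consider any finite AVQC. Let $V_1,\dots,V_J\subseteq\cP(\Theta)$ be nonempty
closed sets with $Q(V_a)>R$ for each $a$. Let $p$ be a distribution on
$\{1,\dots,J\}$, and put
\[
\beta=\max_{q\in\cP(\Theta)}\sum_ap(a)\,\ind{q\notin V_a}.
\]
Then $\limsup_n\lgm\le\beta$. Under {\rm(H)}, also $\limsup_n\ug\le\beta$.
\end{theorem}
\begin{proof}
Split the block into $n_1=\lceil\sqrt n\rceil$ header uses and $n_2=n-n_1$
payload uses. Apply Fact~\ref{fact:compound} at a rate between $R$ and
$\min_aQ(V_a)$, and lower the dimension to $D$. For some $c>0$ and all large
$n$, this gives payload codes $\cC_1,\dots,\cC_J$ such that $\cC_a$ has error at
most $2^{-cn}$ on $\cN_q^{\otimes n_2}$ for all $q\in V_a$.

Form a random code by drawing $a$ from $p$, drawing a uniform permutation of the
payload positions, and using $\cC_a$ with its inputs and outputs so permuted.
Let the payload states have type $q$. Averaging over the permutation is the same
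as averaging over the type class of $q$. That class has probability at least
$(n+1)^{-m}$ under $q^{\otimes n_2}$. So if $q\in V_a$, the averaged error of
$\cC_a$ is at most $\lambda_n=(n+1)^m2^{-cn}$. If $q\notin V_a$, we bound the
error by one. The random code thus has error at most $\beta+\lambda_n$ for every
state sequence. Ignoring the header uses proves the first claim.

Now assume (H). For large $n$ there is a classical code of length $n_1$ with
$K\ge n^2$ messages and average error at most $\lambda'_n\to0$ for all header
states. Draw $K$ independent samples of the random code. By Hoeffding's
inequality, for a fixed payload state sequence their mean error exceeds
$\beta+\lambda_n+n^{-1/4}$ with probability at most $\exp(-2n^{3/2})$. There are
at most $m^n$ sequences, so for large $n$ some choice of samples meets this
bound for all of them. Fix such a choice.

The encoder picks $i\in\{1,\dots,K\}$ uniformly and privately. It sends $i$ in
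the header and encodes the payload with the $i$th sample. The decoder estimates
$i$ and applies the corresponding payload decoder. This is an unassisted code.
Fix $\theta^n$, and let $h_i$ and $e_i$ be the header and payload errors given
$i$. Given $i$, the two parts are independent, so the fidelity is at least
\[
\frac1K\sum_i(1-h_i)(1-e_i)\ge1-\lambda'_n-\beta-\lambda_n-n^{-1/4}.\qedhere
\]
\end{proof}

For our channels, the code attached to $v\in\Upsilon$ works whenever $v$
contains a most frequent state.

\begin{lemma}\label{lem:plurality}
For $\mathfrak N(\Upsilon,k,\delta)$ and $v\in\Upsilon$, the closed set
\[
V_v=\Bigl\{q\in\cP(\Theta):\ \max_{j\in v}q(j)=\max_{j\in\Theta}q(j)\Bigr\}
\]
satisfies $Q(V_v)\ge k$.
\end{lemma}
\begin{proof}
We exhibit an input for two uses. Set both modes to $v$. Entangle each data lane
and each lock qubit maximally with its own reference. Entangle the shield of
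each lock maximally with the slot of that lock in the \emph{other} use. Together
with the references this is a pure state. Let $\rho$ be its input marginal.

The receiver learns the two states, so $I_c(\rho,\cN_q^{\otimes2})$ is the
average, over independent states drawn from $q$, of the coherent information
given those states. Given the states, the output is a tensor product with one
factor for each data lane and one for each lock with its slot. The coherent
informations of the factors add.

A data lane contributes $k$ if it is delivered and $-k$ if it is not. Its mean
contribution is $(2q(v)-1)k$.

Consider a lock owned by $j$ and keyed by $l$. Suppose its own use is in state
$j$ and the other use is in state $l$. Then the receiver holds the output of
$\cG_{d_j}$ and the slot, and by~\eqref{eq:choi} the contribution is $1$. In
every other case, the received qubit is maximally mixed, and its joint state
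with its reference is supported on the span of $\ket{00}$ and $\ket{11}$. The
coherent information of these two qubits is then nonnegative. By data
processing, so is the contribution of the whole factor. The mean contribution of
the lock is therefore at least $q(j)q(l)$.

Summing over the factors,
\[
\tfrac12I_c(\rho,\cN_q^{\otimes2})\ge(2q(v)-1)k+L\sum_{j<l}q(j)q(l).
\]
Let $q\in V_v$ and $q^*=\max_jq(j)$. Then $q(v)\ge q^*$, and
\[
\sum_{j<l}q(j)q(l)=\tfrac12\Bigl(1-\sum_jq(j)^2\Bigr)\ge\tfrac12(1-q^*).
\]
Since $L=4k$, the lower bound is at least $(2q^*-1)k+2k(1-q^*)=k$.
\end{proof}

\subsection{Asymptotic Tightness and the $\epsilon$-Capacity}
\begin{theorem}\label{thm:main}
For $\mathfrak N(\Upsilon,k,\delta)$,
\[
\lim_{n\to\infty}\ug=\lim_{n\to\infty}\lgm=
\begin{cases}
U(\Upsilon)&\text{if }R_0<R<k,\\
1&\text{if }R>k+\delta.
\end{cases}
\]
The interval $(R_0,k)$ is nonempty whenever $\delta<k/m$.
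\end{theorem}
\begin{proof}
Theorem~\ref{thm:converse} gives the lower bounds. It remains to show that
$\limsup_n\ug\le U(\Upsilon)$ for $R<k$. Apply von Neumann's minimax theorem to
the matrix $\ind{j\notin v}$. It gives $p\in\cP(\Upsilon)$ with
\[
\max_{j\in\Theta}\sum_vp(v)\,\ind{j\notin v}
=\max_{\mu\in\cP(\Theta)}\min_{v\in\Upsilon}\bigl(1-\mu(v)\bigr)=U(\Upsilon).
\]
Given $q$, let $j$ be a most likely state under $q$. Then $j\in v$ implies
$q\in V_v$, and so $\sum_vp(v)\ind{q\notin V_v}\le U(\Upsilon)$. By
Lemma~\ref{lem:plurality} and (H), Theorem~\ref{thm:split} applies with
$\beta\le U(\Upsilon)$.
\end{proof}

\begin{corollary}\label{cor:eps}
For $\mathfrak N(\Upsilon,k,\delta)$, every channel in the convex hull has
quantum capacity at least $k$, and
\[
Q_\epsilon\le Q^{\rm r}_\epsilon\le R_0\quad\text{if }\epsilon<U(\Upsilon),
\qquad
k\le Q_\epsilon\le Q^{\rm r}_\epsilon\le k+\delta\quad
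\text{if }U(\Upsilon)\le\epsilon<1 .
\]
In particular:
\begin{enumerate}
\item For all $k$ and $\delta$, some AVQC with two states has $\Ql\le\delta$ and
$\Qu\ge k$.
\item For every rational $\epsilon_0\in(0,1)$, some AVQC has an
$\epsilon$-capacity that jumps at $\epsilon_0$, with or without shared
randomness.
\end{enumerate}
\end{corollary}
\begin{proof}
The sets $V_v$ cover $\cP(\Theta)$, so Lemma~\ref{lem:plurality} gives
$Q(\{q\})\ge k$ for all $q$. The upper bounds on $Q^{\rm r}_\epsilon$ follow
from Theorem~\ref{thm:converse}. The lower bound on $Q_\epsilon$ was shown in
the proof of Theorem~\ref{thm:main}.

If $\Upsilon$ consists of all $r$-element sets, uniform $\mu$ and uniform $p$
show that $U(\Upsilon)=1-r/m$. For 1), take $m=2$ and $r=1$, and note that
$\Ql\le Q^{\rm r}_0$ by Theorem~\ref{thm:extreme}. For 2), choose $r$ and $m$
with $1-r/m=\epsilon_0$, and take $\delta<k/m$.
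\end{proof}

Finally we return to general channels. There the gap between $\Ql$ and $\Qu$ is
exactly where the strong converse fails.

\begin{theorem}\label{thm:general}
Consider any finite AVQC and any $R$ with $\Ql<R<\Qu$. Then
\[
0<\tfrac12\bigl(1-\Ql/R\bigr)\le\liminf_n\lgm\le\limsup_n\lgm<1,
\]
and under {\rm(H)} also $\limsup_n\ug<1$. Consequently, for every finite AVQC,
\[
\lim_{\epsilon\to0}Q^{\rm r}_\epsilon=\Ql,\qquad
\lim_{\epsilon\to1}Q^{\rm r}_\epsilon=\Qu,
\]
and the strong converse holds if and only if $\Ql=\Qu$. Under {\rm(H)} the same
limits hold for $Q_\epsilon$.
\end{theorem}
\begin{proof}
The lower bound is Theorem~\ref{thm:fano}. For the upper bound, each $q$ has
$Q(\{q\})>R$, so $I_c(\rho,\cN_q^{\otimes l})>lR$ for some $l$ and $\rho$. By
continuity of $I_c$, the point $q$ has a closed neighborhood $V$ with $Q(V)>R$.
By compactness, finitely many such neighborhoods $V_1,\dots,V_J$ cover
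$\cP(\Theta)$. Theorem~\ref{thm:split} with uniform $p$ gives the bound $1-1/J$.
The two limits follow from these bounds together with Theorems~\ref{thm:fano}
and~\ref{thm:extreme}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The quantum capacity of an arbitrarily varying channel can be arbitrarily
smaller than that of the worst channel in its convex hull, and the strong
converse fails precisely when the two differ. Every rational error level occurs
as a plateau. In our examples the height of the plateau is the value of the
finite game that governs classical compound channels.

Three questions remain open here. For a general AVQC we have located the ends of
the intermediate range, but we have not determined the value inside it. Our
examples make $\Ql$ arbitrarily small, and we do not know whether $\Ql=0<\Qu$ is
possible. Lastly, our converse rests on no-cloning, so it does not decide the
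strong converse for classical messages over AVQCs.

\appendices
\section{Proof of Theorem~\ref{thm:fano}}\label{app:fano}
Put $\epsilon=\lgm$. We may assume $\epsilon\le1/2$, since otherwise there is
nothing to prove. Take a finitely supported random code with worst-case error
$\epsilon$, and decompose each of its encoded states into pure states. We obtain
finitely many pure states with probabilities $p_a$, input marginals $\rho_a$ and
decoders $\cD_a$. For every $q$, their fidelities $f_a(q)$ on
$\cN_q^{\otimes n}$ satisfy $\sum_ap_af_a(q)\ge1-\epsilon$.

Let $\sigma$ be a state on $M'M$ with $\tr[\sigma\Phi]=f$. Twirling $\sigma$
with $G\otimes\overline G$, for a Haar random unitary $G$, preserves $f$. By
convexity it does not increase $I(M'\rangle M)$. The twirled state has
$H(M)=\log D$ and $H(M'M)\le1+2(1-f)\log D$. Hence
$I(M'\rangle M)_\sigma\ge(2f-1)\log D-1$. Data processing now gives
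\[
\sum_ap_aI_c(\rho_a,\cN_q^{\otimes n})\ge(1-2\epsilon)nR-1
\qquad\text{for all }q .
\]
Use the input $\bigotimes_a\rho_a^{\otimes\lfloor rp_a\rfloor}$ in the
definition of $\Ql$ and let $r\to\infty$. Coherent information is additive on
product inputs and bounded uniformly in $q$. We conclude that
$\Ql\ge(1-2\epsilon)R-1/n$. \qed

\section{Proof of Lemma~\ref{lem:mono}}\label{app:mono}
Let $S_0$ consist of the $n_{ij}$ data lanes delivered in both states. Let $S_1$
consist of the other lanes delivered in state $i$, including its key lanes, and
define $S_2$ likewise for state $j$. These three systems are disjoint.

When the lock qubits are in the basis state $\ket u$, equation~\eqref{eq:G}
shows that the output of the locks does not depend on the input shields.
Therefore $P_i^{uu}=\cD_1^*(\Phi)$ for a channel $\cD_1$ from $S_1S_0$ to $M$.
This channel appends the labels and the fixed output of the locks, and then
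applies $\cD$. Similarly $P_j^{uu}=\cD_2^*(\Phi)$ for a channel $\cD_2$ from
$S_2S_0$ to $M$.

Take Stinespring isometries $W_1:S_1S_0\to M_1E_1$ and $W_2:S_2S_0\to M_2E_2$,
where $M_1,M_2$ are copies of $M$. Let $\Phi_b$ be the maximally entangled
projector on $M'M_b$. By~\eqref{eq:polar}, the norm to be bounded equals
$\|\Phi_1W_1W_2^\dagger\Phi_2\|$.

For a basis $\ket z$ of $S_0$, the maps $W_{b,z}=W_b\ket z$ are isometries from
$S_b$ to $M_bE_b$, and $W_1W_2^\dagger=\sum_zW_{1,z}\otimes W_{2,z}^\dagger$.
Operators on disjoint systems commute, so
\[
\Phi_1\bigl(W_{1,z}\otimes W_{2,z}^\dagger\bigr)\Phi_2
=W_{2,z}^\dagger\,\Phi_1\Phi_2\,W_{1,z}.
\]
Since $\Phi_1\Phi_2\Phi_1=\Phi_1/D^2$, each such term has norm at most $1/D$.
There are $\dim S_0=2^{kn_{ij}}$ terms. \qed

\section{Proof of Lemma~\ref{lem:decay}}\label{app:decay}
The qubits of the locks not owned by $j$ are completely dephased. This proves
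the first statement.

With the labels fixed, the decoder acts on three systems: all lock qubits, the
output shields $B$ of the locks owned by $j$, and the delivered lanes $S$. We
have $\dim S\le2^{nk_j}$. Let $\Pi$ be the operator $\cD^*(\Phi)$ restricted to
these labels, and put $\Pi^{uw}=\bra u\Pi\ket w$, an operator on $M'BS$.

The operator $T_{M'}(\Phi)$ is $1/D$ times the swap, and unital completely
positive maps are contractive. Hence
\[
\|T_{M'}(\Pi^{uw})\|\le\|T_{M'}(\Pi)\|\le1/D .
\]
Full transposition preserves the norm. Partial transposition on $S$ increases it
by at most the factor $\dim S$~\cite{Tomiyama}. Therefore
\begin{equation}\label{eq:TB}
\|T_B(\Pi^{uw})\|=\|T_ST_{M'}(\Pi^{uw})\|\le2^{nk_j}/D .
\end{equation}

Let $\tau(Z)=(\tr Z)I/d_j$. This map is unital and completely positive, and
$\tau(Z^T)=\tau(Z)$. By~\eqref{eq:G} and $\cG_{d_j}^*=\cG_{d_j}$, we obtain
$P_j^{uw}$ from $\Pi^{uw}$ by applying $Z\mapsto Z^T/d_j$ to each shield in $B$
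where $u$ and $w$ differ, and $\tau$ to each remaining shield in $B$. Writing
$\tau'$ for the product of the latter maps, we get
\[
P_j^{uw}=d_j^{-|u\oplus w|}\,\tau'\bigl(T_B(\Pi^{uw})\bigr),
\]
tensored with the identity on the discarded inputs. The map $\tau'$ is
contractive, so \eqref{eq:TB} completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{JK} S.~T. Jose and A.~A. Kulkarni, ``Shannon meets von Neumann: A
minimax theorem for channel coding in the presence of a jammer,''
arXiv:1811.07358, 2018.
\bibitem{BBT} D.~Blackwell, L.~Breiman, and A.~J. Thomasian, ``The capacities of
certain channel classes under random coding,'' \emph{Ann. Math. Statist.},
vol.~31, 1960.
\bibitem{ABBN} R.~Ahlswede, I.~Bjelakovi\'c, H.~Boche, and J.~N\"otzel,
``Quantum capacity under adversarial quantum noise: Arbitrarily varying quantum
channels,'' \emph{Commun. Math. Phys.}, vol.~317, 2013, arXiv:1010.0418.
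\bibitem{AW} R.~Ahlswede and J.~Wolfowitz, ``The structure of capacity functions
for compound channels,'' in \emph{Probability and Information Theory}, Lecture
Notes in Math., vol.~89, 1969.
\bibitem{A78} R.~Ahlswede, ``Elimination of correlation in random codes for
arbitrarily varying channels,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~44, 1978.
\bibitem{A86} R.~Ahlswede, ``Arbitrarily varying channels with states sequence
known to the sender,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, 1986.
\bibitem{BBJN} I.~Bjelakovi\'c, H.~Boche, G.~Jan{\ss}en, and J.~N\"otzel,
``Arbitrarily varying and compound classical-quantum channels and a note on
quantum zero-error capacities,'' Lecture Notes in Comput. Sci., vol.~7777, 2013.
\bibitem{BJK} H.~Boche, G.~Jan{\ss}en, and S.~Kaltenstadler,
``Entanglement-assisted classical capacities of compound and arbitrarily varying
quantum channels,'' \emph{Quantum Inf. Process.}, vol.~16, 2017.
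\bibitem{BN} H.~Boche and J.~N\"otzel, ``Positivity, discontinuity, finite
resources and nonzero error for arbitrarily varying quantum channels,''
arXiv:1401.5360, 2014.
\bibitem{Kondra} T.~V. Kondra, R.~Brinster, H.~Kampermann, D.~Bru{\ss}, and
N.~Wyderka, ``Sharp quantum capacity thresholds: Exponential strong converses
for degradable and antidegradable channels,'' arXiv:2608.01308, 2026.
\bibitem{MW} C.~Morgan and A.~Winter, ```Pretty strong' converse for the quantum
capacity of degradable channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60,
2014.
\bibitem{CT} H.-C. Cheng and M.~Tomamichel, ``No information transmission
through quantum channels above capacity,'' arXiv:2609.08998, 2026.
\bibitem{BT} S.~Beigi and M.~Tomamichel, ``Strong converses for quantum channel
capacities from blowing-up lemmata,'' arXiv:2609.11771, 2026.
\bibitem{BDNW} H.~Boche, C.~Deppe, J.~N\"otzel, and A.~Winter, ``Fully quantum
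arbitrarily varying channels: Random coding capacity and capacity dichotomy,''
arXiv:1801.04572, 2018.
\bibitem{HHHO} K.~Horodecki, M.~Horodecki, P.~Horodecki, and J.~Oppenheim,
``Secure key from bound entanglement,'' \emph{Phys. Rev. Lett.}, vol.~94, 2005.
\bibitem{SY} G.~Smith and J.~Yard, ``Quantum communication with zero-capacity
channels,'' \emph{Science}, vol.~321, 2008.
\bibitem{Cubitt} T.~Cubitt, D.~Elkouss, W.~Matthews, M.~Ozols,
D.~P\'erez-Garc\'ia, and S.~Strelchuk, ``Unbounded number of channel uses may be
required to detect quantum capacity,'' \emph{Nature Commun.}, vol.~6, 2015.
\bibitem{HW} A.~S. Holevo and R.~F. Werner, ``Evaluating capacities of bosonic
Gaussian channels,'' \emph{Phys. Rev. A}, vol.~63, 2001.
\bibitem{BBN} I.~Bjelakovi\'c, H.~Boche, and J.~N\"otzel, ``Entanglement
transmission and generation under channel uncertainty: Universal quantum channel
coding,'' \emph{Commun. Math. Phys.}, vol.~292, 2009.
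\bibitem{DS} I.~Devetak and P.~W. Shor, ``The capacity of a quantum channel for
simultaneous transmission of classical and quantum information,'' \emph{Commun.
Math. Phys.}, vol.~256, 2005.
\bibitem{YHD} J.~Yard, P.~Hayden, and I.~Devetak, ``Capacity theorems for
quantum multiple-access channels: Classical-quantum and quantum-quantum capacity
regions,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{Tomiyama} J.~Tomiyama, ``On the transpose map of matrix algebras,''
\emph{Proc. Amer. Math. Soc.}, vol.~88, 1983.
\end{thebibliography}
\end{document}
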